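\documentclass[11pt,reqno]{article}
\usepackage[width=15.7cm,height=24cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the martingale central limit theorem\\
in $p$-Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short and elementary proof of the multivariate martingale central
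limit theorem in $p$-Wasserstein distance due to Fang, Koike and Su. It covers
every $p\ge1$ and every norm on $\R^d$, keeps the linear dependence on $p$, and
gives the explicit constant $11$. The main step is an estimate for the
conditional mean of a random vector observed in Gaussian noise. We obtain it by
exchanging the vector with an independent copy twice: once to produce a
likelihood ratio, and once to remove that ratio from the Taylor remainder.
Hermite expansions, hypercontractivity and stochastic calculus are not needed.

\section{Introduction}

Many statistics computed from sequential data are martingales up to a small
remainder, and the accuracy of their normal approximation is then governed by a
quantitative martingale central limit theorem (CLT). For real-valued martingales
this is a classical subject; see \citet{HH80}, \citet{Bol82}, \citet{Rol18} and
\citet{DMR22}. Interest in the vector-valued case comes largely from stochastic
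approximation and from coupling methods in statistics. It has led to bounds for
smooth test functions \citep{ABE19}, bounds in the $1$-Wasserstein distance
\citep{Sri25,WWR25} and Yurinskii couplings \citep{CMU25}.

\citet{FKS26} recently proved a CLT for general multivariate martingales in the
$p$-Wasserstein distance, for all $p\ge1$ and all $\ell_r$ costs. Lindeberg's
method reduces their theorem to a Gaussian convolution inequality, and nearly
all of the work lies in that inequality. Their proof of it builds on
\citet{LNP15}, \citet{Bon20} and \citet{FK23}. It starts from a transport bound
obtained with the F\"ollmer process, truncates the perturbation at a
time-dependent level, and expands the score in an infinite Hermite series. Four
error terms result. Controlling them takes hypercontractivity and a separate
lemma on how a conditional expectation changes when the conditioning variable is
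perturbed. To our knowledge, no other proof has appeared.

The purpose of this paper is to replace that analysis with a first-order Taylor
expansion. Let $\xi$ be centered with covariance $V$, and let $X=\xi+Z$ with $Z$
an independent standard Gaussian vector. What has to be shown is that
$\E[\xi-VZ\mid X]$ is of third order in $\xi$. If $\xi'$ is an independent copy
of $\xi$, then
\[
 \E[\xi\mid X]=\E[\xi'e^{-\ell}\mid X],
 \qquad \ell=\ip{\xi-\xi'}{Z}+\tfrac12|\xi-\xi'|_2^2 .
\]
Replacing $e^{-\ell}$ by $1-\ell$ produces the desired term $VZ$. The remainder
is at most $(1+e^{-\ell})\min\{|\ell|,\ell^2\}$, which seems to call for
exponential moments or truncation. But the factor $e^{-\ell}$ merely exchanges
$\xi'$ with $\xi$ again, and the other factor is invariant under this exchange.
So the exponential disappears at no cost.

Section~\ref{sec:main} states the convolution inequality
(Proposition~\ref{prop:key}) and the martingale CLT (Theorem~\ref{thm:main}).
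They are proved in Section~\ref{sec:proof} from two lemmas, which are
established in Section~\ref{sec:lem}: the estimate just described
(Lemma~\ref{lem:swap}) and a standard transport bound (Lemma~\ref{lem:flow}).
Beyond calculus and basic probability, we quote only the convexity of the
optimal transport cost. For completeness, Theorem~\ref{thm:random} also recovers
the bounds of \citet{FKS26} for a random predictable quadratic variation; it
plays no part in the proof of Theorem~\ref{thm:main}.

\paragraph{Related work.}
The new ingredient here is the proof of Lemma~\ref{lem:swap}. The Lindeberg
argument and the separate treatment of large perturbations follow
\citet{FKS26}. The stopping argument for Theorem~\ref{thm:random} is also
theirs, and they adapted it from \citet{CMU25}. The exchange identity is the
detailed balance computation behind the Metropolis--Hastings algorithm
\citep{Tie98}, and it is close in spirit to exchangeable pairs \citep{Ste86}.
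Identities of this kind underlie the score expansions of \citet{FK23},
\citet{ZX26} and \citet{FSWW26}, where they are combined with truncation and a
Hermite series. Lemma~\ref{lem:flow} is the easy direction of the dynamic
formulation of optimal transport \citep{BB00,OV00,AGS08}, with the conditional
velocity familiar from \citet{AV23} and \citet{LGL23}.

Several other Gaussian convolution inequalities are known. \citet{PW26} and
\citet[Lemma~A.10]{CCLZ26} use velocity fields to obtain bounds without
covariance matching, which are of second order. Bounds that exploit further
matching moments appear in \citet[Lemma~1.6]{Zha18} and \citet{KPS26} for
bounded perturbations, and asymptotically under a tail condition in
\citet{CN22}. For self-normalized sums of independent vectors, \citet{CF26}
carry out Lindeberg's method in a dual Sobolev norm, with Euclidean cost and
unspecified dependence on $p$.

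\paragraph{Statement of AI use.}
The proofs and the text of this paper were produced by an AI model.

\section{Main results}\label{sec:main}

\paragraph{Notations.}
Fix $p\ge1$ and an arbitrary norm $|\cdot|_\star$ on $\R^d$. The Euclidean norm
is $|\cdot|_2$, and $\|\cdot\|_2$ applied to a matrix is the corresponding
operator norm. For a random vector $X$ and a $\sigma$-field $\mathcal G$, put
\[
 \|X\|_{q,\star}=(\E|X|_\star^q)^{1/q},\qquad
 \|X\mid\mathcal G\|_{q,\star}=(\E[|X|_\star^q\mid\mathcal G])^{1/q}.
\]
The subscript $q,2$ has the same meaning for the Euclidean or operator norm, and
$\|\cdot\|_q$ is the $L^q$ norm of a real random variable. The distance
$\W_{p,\star}(X,Y)$ is the infimum of $\|X'-Y'\|_{p,\star}$ over all couplings
$(X',Y')$ of the laws of $X$ and $Y$; either argument may be replaced by its
law. All moments appearing in a bound are taken to be finite. Throughout,
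$Z\sim N(0,I_d)$ and $\zeta\sim N(0,1)$ are independent of the other basic
random variables. We use the standard estimate $\|\zeta\|_q\le\sqrt q$ for
$q\ge1$.

\subsection{The key proposition}

\begin{proposition}\label{prop:key}
Let $\xi$ be a centered random vector in $\R^d$ with covariance $V$, and let
$\Sigma\succ0$ satisfy $\Sigma\succeq V$. Then
\[
 \W_{p,\star}\bigl(\xi+(\Sigma-V)^{1/2}Z,\;N(0,\Sigma)\bigr)
 \le 11p\,\|\xi\|_{3p,\star}\|\Sigma^{-1/2}\xi\|_{3p,2}^2 .
\]
\end{proposition}

\subsection{Martingale CLTs}

Let $(\xi_k)_{k=1}^n$ be $\R^d$-valued martingale differences for a filtration
$(\F_k)_{k=0}^n$, and write
\[
 S_k=\sum_{i=1}^k\xi_i,\quad
 V_k=\E[\xi_k\xi_k^\top\mid\F_{k-1}],\quad
 \Pi_k=\sum_{i=k}^nV_i,\quad
 \Sigma=\Pi_1,\quad \bar\Sigma=\E\Sigma .
\]
For a possibly random matrix $Q\succ0$, define
\[
 L_k(Q)=\Bigl\|\,\|\xi_k\mid\F_{k-1}\|_{3p,\star}\,
 \|Q^{-1/2}\xi_k\mid\F_{k-1}\|_{3p,2}^2\Bigr\|_p .
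\]

\begin{theorem}[The case $\Sigma=\bar\Sigma$ a.s.]\label{thm:main}
Suppose that $\Sigma=\bar\Sigma$ a.s., and let $M\succeq0$ be a deterministic
matrix with $\Pi_k+M\succ0$ a.s.\ for $1\le k\le n$. Then
\begin{equation}\label{eq:main}
 \W_{p,\star}\bigl(S_n,N(0,\bar\Sigma)\bigr)
 \le 11p\sum_{k=1}^nL_k(\Pi_k+M)+2\|M^{1/2}Z\|_{p,\star}.
\end{equation}
\end{theorem}

\begin{remark}
(a) With $|\cdot|_\star=|\cdot|_r$ for $r\in[1,\infty]$, these two statements
are Proposition~2.1 and Theorem~2.1 of \citet{FKS26}, with $11$ in place of
their unspecified universal constant.

(b) The proof also gives a version under $(2+\delta)p$ moments for
$0\le\delta\le1$; see Remark~\ref{rem:delta}.
\end{remark}

The next result allows $\Sigma$ to be random. Part (i) is Theorem~2.2 of
\citet{FKS26}. Parts (ii) and (iii) give their Theorem~2.3 and, when $D=0$, the
bounds of their Corollaries~2.1 and~2.2.

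\begin{theorem}[The case $\Sigma\ne\bar\Sigma$]\label{thm:random}
Put $w=\W_{p,\star}(S_n,N(0,\bar\Sigma))$, $z=\|Z\|_{p,\star}$ and
\[
 D=\|\Sigma-\bar\Sigma\|_{3p/2,2},\qquad
 R=\|S_n\|_{3p,\star}+\|\bar\Sigma^{1/2}Z\|_{p,\star},\qquad
 L=\sum_{k=1}^nL_k(I_d).
\]
\textup{(i)} Let $\Delta_0\succeq0$ be deterministic and suppose that
$H:=\Delta_0+\bar\Sigma-\Sigma\succeq0$ a.s. For $M$ as in
Theorem~\ref{thm:main}, the bound \eqref{eq:main} holds once
$\|H^{1/2}Z\|_{p,\star}+\|\Delta_0^{1/2}Z\|_{p,\star}$ is added to its
right-hand side.

\smallskip\noindent
\textup{(ii)} If $\bar\Sigma\succ0$ and $V_k\succeq\alpha\bar\Sigma/n$ a.s.\ for
all $k$, where $0<\alpha\le1$, then
\[
 w\le\frac{11p}{\alpha}\sum_{k=1}^n\frac{n}{n-k+1}L_k(\bar\Sigma)
 +5z^{2/3}(RD)^{1/3}.
\]
\textup{(iii)} In all cases, $w\le13z^{2/3}(pL)^{1/3}+5z^{2/3}(RD)^{1/3}$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proof}

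\begin{proof}[Proof of Proposition~\ref{prop:key}]
Replacing $\xi$ by $\Sigma^{-1/2}\xi$ and the norm by
$x\mapsto|\Sigma^{1/2}x|_\star$, we may take $\Sigma=I_d$. Put
$A=\|\xi\|_{3p,\star}$ and $B=\|\xi\|_{3p,2}$.

We may also assume that $\xi$ takes finitely many values. Indeed, let
$\xi^{(m)}=\E[\xi\mid\mathcal G_m]$, where $\mathcal G_m$ are increasing finite
$\sigma$-fields generating $\sigma(\xi)$. These vectors are centered, their
covariances are $\preceq V$, and they converge to $\xi$ in $L^{3p}$. Hence their
covariances converge to $V$, and both sides of the inequality pass to the limit.

\smallskip\noindent\textbf{Case 1: $\|V\|_2\le1/2$.}
Let $\Gamma_t=I_d-t^2V\succeq I_d/2$ and
\[
 X_t=t\xi+\Gamma_t^{1/2}Z,\qquad 0\le t\le1 .
\]
This path joins the two vectors to be compared, and
$t\dot X_t=t\xi-t^2V\Gamma_t^{-1/2}Z$. Since $t\xi$ has covariance $t^2V$,
Lemma~\ref{lem:swap} applied to $t\xi$ and $\Gamma_t$ gives
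\[
 t\,\|\E[\dot X_t\mid X_t]\|_{p,\star}\le16p\,(tA)(2t^2B^2).
\]
By Lemma~\ref{lem:flow},
$\W_{p,\star}(X_0,X_1)\le32pAB^2\int_0^1t^2\,dt\le11pAB^2$.

\smallskip\noindent\textbf{Case 2: $\|V\|_2>1/2$.}
Now $B^2\ge\operatorname{tr}V>1/2$, and it suffices to use the same $Z$ on both
sides. Let $K=(I_d+(I_d-V)^{1/2})^{-1}$, so that $\|K\|_2\le1$ and
\[
 Z-(I_d-V)^{1/2}Z=VKZ=\E[\xi\ip{K\xi}{Z}\mid Z].
\]
Given $\xi$, the variable $\ip{K\xi}{Z}$ is centered normal with variance at
most $|\xi|_2^2$. Jensen's and H\"older's inequalities therefore yield
\[
 \|\xi+(I_d-V)^{1/2}Z-Z\|_{p,\star}\le A+\sqrt p\,AB
 \le(2+\sqrt{2p})AB^2\le4pAB^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda$ be any deterministic symmetric matrix such that the matrices
$\Lambda_k=\Lambda-\sum_{i<k}V_i$ satisfy $\Lambda_k\succ0$ for $k\le n$ and
$\Lambda_{n+1}\succeq0$, almost surely. Put $U_k=S_k+\Lambda_{k+1}^{1/2}Z$ for
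$0\le k\le n$, so that $U_0\sim N(0,\Lambda)$. We have
\[
 U_{k-1}=S_{k-1}+\Lambda_k^{1/2}Z,\qquad
 U_k=S_{k-1}+\xi_k+(\Lambda_k-V_k)^{1/2}Z,
\]
where $S_{k-1}$, $\Lambda_k$ and $V_k$ are $\F_{k-1}$-measurable. By
Proposition~\ref{prop:key}, the conditional laws of $U_{k-1}$ and $U_k$ given
$\F_{k-1}$ are at distance at most
\[
 11p\,\|\xi_k\mid\F_{k-1}\|_{3p,\star}
 \|\Lambda_k^{-1/2}\xi_k\mid\F_{k-1}\|_{3p,2}^2 .
\]
The optimal transport cost is convex: for random probability measures
$\mu,\nu$, one has
$\W_{p,\star}^p(\E\mu,\E\nu)\le\E\W_{p,\star}^p(\mu,\nu)$
\citep[Theorem~4.8]{Vil09}. Hence
$\W_{p,\star}(U_{k-1},U_k)\le11pL_k(\Lambda_k)$, and summing over $k$ gives
\begin{equation}\label{eq:lindeberg}
 \W_{p,\star}\bigl(S_n+\Lambda_{n+1}^{1/2}Z,\;N(0,\Lambda)\bigr)
 \le11p\sum_{k=1}^nL_k(\Lambda_k).
\end{equation}
Take $\Lambda=\bar\Sigma+M$. Then $\Lambda_k=\Pi_k+M$ and $\Lambda_{n+1}=M$, so
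each argument on the left is the corresponding argument in \eqref{eq:main} plus
an independent $N(0,M)$ vector. Removing these two vectors costs at most
$2\|M^{1/2}Z\|_{p,\star}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Note that $L_k(Q)$ decreases when $Q$ increases in the semidefinite order. Also,
if $P,Q\succeq0$ are independent of $Z$, then $(P+Q)^{1/2}Z$ has the law of
$P^{1/2}Z+Q^{1/2}Z'$ for an independent copy $Z'$ of $Z$. Thus
\begin{equation}\label{eq:gauss}
 \|P^{1/2}Z\|_{p,\star}\le\|(P+Q)^{1/2}Z\|_{p,\star}
 \le\|P^{1/2}Z\|_{p,\star}+\|Q^{1/2}Z\|_{p,\star}.
\end{equation}

For (i), apply \eqref{eq:lindeberg} with $\Lambda=\bar\Sigma+\Delta_0+M$. Then
$\Lambda_k=\Pi_k+M+H\succeq\Pi_k+M$ and $\Lambda_{n+1}=M+H$. Remove the added
Gaussian vectors as before, using \eqref{eq:gauss}.

For (ii) set $a=\alpha$, and for (iii) set $a=0$. Fix $\gamma,\sigma>0$ and let
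$H_k=\bar\Sigma+\gamma^2I_d-\sum_{i\le k}V_i$. The sequence
$H_k-a(n-k)\bar\Sigma/n$ is predictable, nonincreasing, and positive
semidefinite at $k=0$. Let $\tau$ be the last $k\le n$ at which it is positive
semidefinite, so that $\{k\le\tau\}\in\F_{k-1}$. Apply \eqref{eq:lindeberg} to
the differences $\xi_k\mathbf 1_{\{k\le\tau\}}$ with
$\Lambda=\bar\Sigma+(\gamma^2+\sigma^2)I_d$. Here
$\Lambda_k=H_{(k-1)\wedge\tau}+\sigma^2I_d\succ0$, and on $\{k\le\tau\}$ this
matrix dominates
\[
 Q_k:=a(n-k+1)\bar\Sigma/n+\sigma^2I_d .
\]
Since $N(0,\Lambda)$ is within $(\gamma+\sigma)z$ of $N(0,\bar\Sigma)$,
\[
 w\le11p\sum_{k=1}^nL_k(Q_k)+(\gamma+\sigma)z
 +\|S_n-S_\tau\|_{p,\star}+\|\Lambda_{n+1}^{1/2}Z\|_{p,\star}.
\]
Let $E=\{\|\Sigma-\bar\Sigma\|_2>\gamma^2\}$. By Markov's inequality,
$\IP(E)^{1/p}\le\IP(E)^{2/(3p)}\le D/\gamma^2$. Outside $E$ we have
$0\preceq H_n\preceq2\gamma^2I_d$ and $\tau=n$. Consequently
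$\Lambda_{n+1}\preceq(2\gamma^2+\sigma^2)I_d+\mathbf 1_E\bar\Sigma$ almost
surely. H\"older's inequality, the identity $S_\tau=\E[S_n\mid\F_\tau]$ and
\eqref{eq:gauss} give
\[
 \|S_n-S_\tau\|_{p,\star}\le\frac{2D}{\gamma^2}\|S_n\|_{3p,\star},\qquad
 \|\Lambda_{n+1}^{1/2}Z\|_{p,\star}
 \le(2\gamma+\sigma)z+\frac D{\gamma^2}\|\bar\Sigma^{1/2}Z\|_{p,\star}.
\]
Therefore
\[
 w\le11p\sum_{k=1}^nL_k(Q_k)+2\sigma z+3\gamma z+\frac{2RD}{\gamma^2}.
\]
Choose $\gamma=(RD/z)^{1/3}$. For (ii), use
$Q_k\succeq\alpha(n-k+1)\bar\Sigma/n$ and let $\sigma\downarrow0$. For (iii),
the sum equals $L/\sigma^2$, and we choose $\sigma=(pL/z)^{1/3}$. A choice equal
to zero is understood as a limit.
\end{proof}

\section{Lemmas and their proofs}\label{sec:lem}

The first lemma is the heart of the argument.

\begin{lemma}\label{lem:swap}
Let $\xi$ be centered with covariance $V$, let $\Gamma\succ0$, and put
$X=\xi+\Gamma^{1/2}Z$. Then
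\[
 \bigl\|\E[\xi-V\Gamma^{-1/2}Z\mid X]\bigr\|_{p,\star}
 \le16p\,\|\xi\|_{3p,\star}\|\Gamma^{-1/2}\xi\|_{3p,2}^2 .
\]
\end{lemma}

\begin{proof}
Let $\xi'$ be a copy of $\xi$ independent of $(\xi,Z)$, let $\varphi$ be the
$N(0,\Gamma)$ density, and set
\[
 b=\Gamma^{-1/2}(\xi-\xi'),\qquad g=\ip bZ,\qquad
 \ell=\log\frac{\varphi(X-\xi)}{\varphi(X-\xi')}=g+\tfrac12|b|_2^2 .
\]
If $\nu$ is the law of $\xi$, then $(\xi,\xi',X)$ has law
$\nu(dy)\,\nu(dy')\,\varphi(x-y)\,dx$. Weighting this law by $e^{-\ell}$
interchanges $y$ and $y'$. That is,
\begin{equation}\label{eq:swap}
 \E[F(\xi',\xi,X)e^{-\ell}\mid X]=\E[F(\xi,\xi',X)\mid X]
\end{equation}
whenever $F\ge0$ or $F(\xi,\xi',X)$ is integrable. With $X$ held fixed, the
interchange sends $\ell$ to $-\ell$.

By \eqref{eq:swap}, $\E[\xi\mid X]=\E[\xi'e^{-\ell}\mid X]$. By independence,
$\E[\xi'\mid\xi,Z]=0$ and $\E[\xi'g\mid\xi,Z]=-V\Gamma^{-1/2}Z$. Hence
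\begin{equation}\label{eq:identity}
 \E[\xi-V\Gamma^{-1/2}Z\mid X]=\E[\xi'(e^{-\ell}-1+g)\mid X].
\end{equation}

Let $h(x)=\int_0^{|x|}\min\{1,s\}\,ds$. This function is even, $1$-Lipschitz and
at most $x^2/2$, so $h(\ell)\le(g^2+|b|_2^2)/2$. For $s$ between $0$ and $\ell$
we have $|1-e^{-s}|\le(1+e^{-\ell})\min\{1,|s|\}$. Integrating in $s$ gives
$|e^{-\ell}-1+\ell|\le(1+e^{-\ell})h(\ell)$. Since $h$ is even, a second use of
\eqref{eq:swap} removes the exponential:
\begin{equation}\label{eq:remainder}
\begin{aligned}
 \E\bigl[|\xi'|_\star|e^{-\ell}-1+g|\bigm|X\bigr]
 &\le\E\bigl[|\xi'|_\star(1+e^{-\ell})h(\ell)
      +\tfrac12|\xi'|_\star|b|_2^2\bigm|X\bigr]\\
 &=\E\bigl[(|\xi'|_\star+|\xi|_\star)h(\ell)
      +\tfrac12|\xi'|_\star|b|_2^2\bigm|X\bigr]\\
 &\le\E\bigl[(|\xi'|_\star+|\xi|_\star)(\tfrac12g^2+|b|_2^2)\bigm|X\bigr].
\end{aligned}
\end{equation}
Given $(\xi,\xi')$, the variable $g$ is distributed as $|b|_2\zeta$. By Jensen's
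and H\"older's inequalities, the $L^p$ norm of the last line is at most
\[
 \|\tfrac12\zeta^2+1\|_p\cdot2\|\xi\|_{3p,\star}\cdot\|b\|_{3p,2}^2
 \le8(p+1)\|\xi\|_{3p,\star}\|\Gamma^{-1/2}\xi\|_{3p,2}^2 .
\]
Together with \eqref{eq:identity} and $p+1\le2p$, this proves the lemma.
\end{proof}

The second lemma is well known; compare \citet[Chapter~8]{AGS08}. The special
case that we need has a short direct proof.

\begin{lemma}\label{lem:flow}
Let $\xi$ take finitely many values, let $(Q_t)_{0\le t\le1}$ be a smooth
deterministic path of invertible matrices, and put $X_t=t\xi+Q_tZ$. Then
\[
 \W_{p,\star}(X_0,X_1)\le\int_0^1\|\E[\dot X_t\mid X_t]\|_{p,\star}\,dt .
\]
\end{lemma}

\begin{proof}
Write $m_t(x)=\E[\xi\mid X_t=x]$ and
\[
 v_t(x)=\E[\dot X_t\mid X_t=x]=m_t(x)+\dot Q_tQ_t^{-1}(x-tm_t(x)).
\]
By Bayes' formula, $m_t(x)$ is an average of the finitely many values of $\xi$.
The weights are proportional to exponentials of affine functions of $x$, whose
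coefficients are smooth in $t$. So $v$ is smooth, and its $x$-derivative is
bounded on $[0,1]\times\R^d$. The equation $\dot\Phi_t=v_t\circ\Phi_t$ with
$\Phi_0=\mathrm{id}$ therefore defines a smooth flow of diffeomorphisms.

For $f\in C_c^\infty(\R^d)$, the function $u_t=f\circ\Phi_t^{-1}$ is smooth with
compact support in $[0,1]\times\R^d$, and it solves
$\partial_tu_t+\ip{\nabla u_t}{v_t}=0$. Thus
\[
 \frac d{dt}\E u_t(X_t)=\E\ip{\nabla u_t(X_t)}{\dot X_t-v_t(X_t)}=0 .
\]
It follows that $\Phi_t^{-1}(X_t)$ has the law of $X_0$, so $\Phi_t(X_0)$ has
the law of $X_t$. By Minkowski's inequality,
\[
 \W_{p,\star}(X_0,X_1)\le\|\Phi_1(X_0)-X_0\|_{p,\star}
 \le\int_0^1\|v_t(\Phi_t(X_0))\|_{p,\star}\,dt
 =\int_0^1\|v_t(X_t)\|_{p,\star}\,dt. \qedhere
\]
\end{proof}

\begin{remark}[Fewer moments]\label{rem:delta}
Let $0\le\delta\le1$. Lemma~\ref{lem:swap}, Proposition~\ref{prop:key} and
Theorem~\ref{thm:main} remain true if each index $3p$ is replaced by
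$(2+\delta)p$, the square on the Euclidean moment by the power $1+\delta$, and
the constants $16$ and $11$ by $20$.

To see this, note that the event $\{|b|_2\le1\}$ is invariant under the
interchange, so its indicator may be inserted throughout \eqref{eq:remainder}.
On the complement, use $|e^{-\ell}-1+g|\le e^{-\ell}+1+|g|$ and \eqref{eq:swap}
to obtain the integrand $(|\xi|_\star+|\xi'|_\star)(1+|g|)$. With $g$
represented as $|b|_2\zeta$, each integrand is bounded on its event by
\[
 \tfrac12(|\xi|_\star+|\xi'|_\star)\,|b|_2^{1+\delta}(\zeta^2+3).
\]
H\"older's inequality now gives the lemma, because $8(p+3/2)\le20p$. In the
proof of the proposition, with $A$ and $B$ now the $L^{(2+\delta)p}$ norms,
Case~1 gives at most
$40pAB^{1+\delta}\int_0^1t^{1+\delta}\,dt\le20pAB^{1+\delta}$, and Case~2 gives
$A+\sqrt p\,AB\le4pAB^{1+\delta}$. The Lindeberg argument is unchanged.
\end{remark}

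\end{document}
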